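\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\newcommand{\hz}{\widehat\zeta}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hu}{\widehat u}
\newcommand{\hG}{\widehat G}
\newcommand{\hp}{\widehat\partial}
\newcommand{\hD}{\widehat D}
\newcommand{\cD}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
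\newcommand{\cY}{\mathcal Y}
\newcommand{\Pb}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\CLP}{C_{\mathrm{LP}}}

\title{A Lyapunov functional for the Larson--Penston collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Had\v zi\'c, Jang and Schrecker proved that the Larson--Penston collapse of an
isothermal self-gravitating gas is nonlinearly stable under radial perturbations.
Their proof is computer-assisted. We give a short proof of the same theorem, in the
same norms and at the same regularity, which can be checked by hand. The new ingredient
is an explicit quadratic form on the backward sound cone that decays exponentially
along the linearised flow and vanishes only on the time-translation mode. It replaces
the interval arithmetic, the splitting into frequency ranges, and the spectral and
semigroup theory.
\end{abstract}

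\section{Introduction and the main result}

An isothermal gas that moves radially under its own gravity, with density $\varrho$,
velocity $u$ and unit sound speed, obeys the Euler--Poisson system
\begin{equation}\label{EP}
\pa_t\varrho+\frac1{R^2}\pa_R(R^2\varrho u)=0,\qquad
\pa_tu+u\pa_Ru+\frac{\pa_R\varrho}{\varrho}
+\frac{4\pi}{R^2}\int_0^R\varrho(t,R')R'^2\,dR'=0 .
\end{equation}
We prescribe data at $t=-1$. Larson~\cite{La} and Penston~\cite{Pe} found numerically a
smooth solution of the form
\begin{equation}\label{ansatz}
\varrho_{\mathrm{LP},T}=\frac{\rho(y)}{2\pi(T-t)^2},\qquad
u_{\mathrm{LP},T}=\hu(y),\qquad y=\frac R{T-t},
\end{equation}
whose central density becomes infinite at time $T$. Guo, Had\v zi\'c and
Jang~\cite{GHJ} proved that this Larson--Penston (LP) solution exists. Its stability was
supported by the studies~\cite{OP,HN,MH} and was established by Guo, Had\v zi\'c, Jang
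and Schrecker.

\begin{theorem}[\cite{GHJS}, informal statement]
A small radial perturbation of the LP solution, which may be modified far from the centre
so as to have finite mass, collapses at a nearby time $T$. In self-similar variables it
converges exponentially to the member~\eqref{ansatz} of the LP family.
\end{theorem}

The precise statement is Theorem~\ref{T:main}, and the purpose of this paper is to prove
it simply. The only earlier proof we know is that of~\cite{GHJS}. Its hardest part is to
exclude growing modes of a non-self-adjoint operator whose coefficients are not explicit.
This is done there separately for low, intermediate and high frequencies. All three cases
use interval arithmetic, and the intermediate one takes about 23 days of computation.
Maximal dissipativity, a Riesz projection and Duhamel's formula then turn mode stability
into decay.

For explicit profiles, mode stability can sometimes be proved through the recurrence for
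Taylor coefficients~\cite{CDGH}; that method is not available here. Stability is also not
a general feature of implosion. The isentropic Euler implosions of~\cite{MRRS} are stable
up to finitely many directions, but are unstable to shock formation~\cite{CRS}. Recent
stability results for other radial implosions are in~\cite{CSV,Ci}.

Our proof takes as given the existence of the profile (Theorem~\ref{T:LP}), the local
theory of quasilinear wave equations, and textbook inequalities. It uses no result
of~\cite{GHJS}.

\subsection{Main ideas of the proof and outline}

\emph{Linearised problem.}
We divide the perturbation by the time-translation mode and differentiate the quotient
twice along the outgoing sound rays. With suitable explicit factors, the first and second
derivatives $U_0,U_1$ solve a closed system
\[
\pa_+U_0=-\beta U_0+VU_1,\qquad \pa_-U_1=-\beta U_1-\frac hV\,U_0,
\]
where $\pa_\pm$ are the characteristic derivatives. The coupling is close to
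antisymmetric. The obvious energy therefore decays at the required rate as soon as
\begin{equation}\label{intro-key}
|V-h/V|<2(\beta-1).
\end{equation}
This is a single inequality for the profile, and it contains no spectral parameter.
Two short maximum-principle arguments (Lemma~\ref{L:profile}) give enough information to
reduce it to inequalities for polynomials in one variable of degree at most three.
This is done in Section~\ref{S:linear}.

Several of the devices involved are known. Factoring out a symmetry mode is standard
in blow-up problems~\cite{CDGH}, and the same quotient is used at low frequencies
in~\cite{GHJS}. The passage from $U_0$ to $U_1$ is one step of Laplace's
cascade~\cite{Da}. That a derivative transversal to the cone gains decay is the red-shift
effect~\cite{DR,MRRS,CRS}. The condition we need on the cone, $v'(y_*)>\frac12$, is the
criterion of Ori and Piran~\cite{OP}. Lyapunov functionals weighted by a power of the
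distance to the cone go back at least to Antonini and Merle~\cite{AM}. What we add is
the functional itself and the proof of~\eqref{intro-key}.

\emph{Nonlinear analysis.}
We treat the flow map, divided by a radial variable, as a function on $\R^5$. This
familiar reduction (compare~\cite{Ma}) gives a quasilinear wave equation with smooth
coefficients, so the centre needs no special calculus. One energy inequality on truncated
cones (Section~\ref{S:energy}) then serves for both the low and the high norm.
The formulation, the weights, the top-order damping computation, and the integration
along particle paths in Section~\ref{S:pointwise} follow~\cite{GHJS}; we prove what we
use. In Section~\ref{S:proof} the collapse time is selected by the usual topological
shooting argument, applied to three scalar differential inequalities.

\section{Precise formulation of stability}

\subsection{The Larson--Penston profile}

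Put $v=y\omega=y+\hu$ and $w=1-v^2$. Inserting~\eqref{ansatz} into~\eqref{EP} gives
\begin{equation}\label{ode}
(y^2\rho v)'=y^2\rho,\qquad w\rho'=-2v\rho(\rho-\omega).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{GHJ}}]\label{T:LP}
System~\eqref{ode} has a real-analytic solution on $[0,\infty)$ with $\rho>0$ and
$\frac13=\omega(0)\le\omega<1$. As $y\to\infty$, $\omega\to1$ and $y^2\rho$ has a finite
positive limit. The function $w$ has exactly one zero $y_*$, the sonic point. It satisfies
$2<y_*<3$ and $y_*\rho'(y_*)=-\rho(y_*)$.
\end{theorem}

By~\eqref{ode}, the Taylor series at $0$ is determined by $\rho(0)$ and is even, with
$\omega=\frac13+\frac2{45}(\rho(0)-\frac13)y^2+\cdots$. Let a dot denote $y\frac d{dy}$,
and set
\begin{gather*}
n=\frac1\omega,\qquad a=\frac{\dot\omega}\omega,\qquad K=-\frac{\dot\rho}\rho,\qquad
P=2-K,\qquad p=1-K,\\
\sigma=1-\frac{2p}{wP},\qquad m=\frac{(P+a)(2-wP)}P .
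\end{gather*}
Equations~\eqref{ode} say that
\begin{equation}\label{alg}
n=1+P+a,\qquad 2-wP=2y^2\rho\omega .
\end{equation}
Hence
\begin{equation}\label{dot1}
v'=\omega(1+a)=1-\omega P,\qquad \dot n=-na,\qquad \dot w=-2v^2(1+a),\qquad
(wP)^{\boldsymbol\cdot}=-Pm .
\end{equation}
Where $wP\neq0$ we have $2-wP=2v^2+wK$ and $2/P-w=2v^2+\sigma w$. It follows that
\begin{equation}\label{dot2}
m=2v^2(1+a)+w(K+a\sigma),\qquad \dot P=-P(K+a\sigma),\qquad \dot a=P(K+a\sigma)-na .
\end{equation}
At $y_*$ we have $P=1$ and $n=y_*$, so $a(y_*)=y_*-2>0$ and $v'(y_*)=1-1/y_*>\frac12$.

\begin{lemma}\label{L:profile}
We have $a>0$ on $(0,\infty)$, and hence $v'\ge\frac13$. On $[0,y_*]$ the function
$\sigma$ is smooth, and
\begin{equation}\label{box}
2<n\le3,\qquad 0\le p\le1,\qquad 0\le a\le\tfrac25K,\qquad 0\le\sigma\le\tfrac29 .
\end{equation}
\end{lemma}

The first assertion was noted in~\cite[Remark 4.16]{GHJS0}.

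\begin{proof}
The profile is not constant, so $\rho(0)\ne\frac13$. As $\omega\ge\frac13$, it follows
that $a>0$ for small $y>0$. At a first positive zero of $a$ we would have $w\ne0$ and
$P=n-1\in(0,2)$. Then $\dot a=PK>0$, which is impossible.

Now restrict to $[0,y_*]$. Then $y_*\le n\le3$ and $K-a=3-n\ge0$, so $p\le1$. At a point
with $w>0$ and $0<P\le1$ we have $K,\sigma\ge1$, so $\dot P<0$. Since $P(y_*)=1$, this
forces $P>1$ on $[0,y_*)$. The zero of $w$ is simple and $p(y_*)=0$, so $\sigma$ is smooth.

Since $w\le1$, we have $P\sigma\le P-2p=K$. By~\eqref{dot2},
\[
(2K-5a)^{\boldsymbol\cdot}+n(2K-5a)=K(K+2a)-3aP\sigma\ge K(K-a)\ge0 .
\]
As $2K-5a$ vanishes at $0$, it stays nonnegative. Finally,
\eqref{dot1}--\eqref{dot2} give
\[
\tfrac12wP\dot\sigma=P(K+a\sigma)-(P+a)(K-\sigma)=(P+a+aP)\sigma-aK .
\]
The left side vanishes at critical points of $\sigma$ and at both endpoints. So the
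maximum and the minimum of $\sigma$ have the form $aK/(P+a+aP)$, which lies between $0$
and $a/(1+2a)\le\frac29$.
\end{proof}

\subsection{Lagrangian formulation}

Let $\eta(t,r)$ be the position of the shell with label $r$. The function
$g(r)=\varrho(t,\eta)\eta^2\eta_r$ does not depend on $t$, and it fixes the labelling.
With $\bar g(r)=\frac{4\pi}r\int_0^rg$, system~\eqref{EP} becomes
\begin{equation}\label{lag}
\eta_{tt}=\frac{\eta_{rr}}{\eta_r^2}+\frac2\eta-\frac{r\bar g}{\eta^2}-\frac{g'}{g\,\eta_r}.
\end{equation}
Given $T$ with $|T|\le\frac14$, put
\begin{gather*}
s=-\log(T-t),\qquad s_T=-\log(1+T),\qquad z=e^sr,\qquad \zeta=e^s\eta,\qquad \mu=\eta_t,\\
\Lambda=z\pa_z,\qquad \D=\pa_s+\Lambda,\qquad x=z^{1/3},\qquad \CLP=\tfrac23\rho(0).
\end{gather*}
Then $\D\zeta=\zeta+\mu$ and $\D\mu=\A[\zeta]+\mathfrak S$, where
\[
\A[\zeta]=\frac{\zeta_{zz}}{\zeta_z^2}+\frac2\zeta-\frac{\CLP z}{\zeta^2},\qquad
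\mathfrak S=\frac1z\Big((\CLP-\bar g)\frac{z^2}{\zeta^2}-\frac{r\pa_r\log g}{\zeta_z}\Big).
\]
For $g\equiv\CLP/4\pi$ we have $\mathfrak S=0$, and the LP solution is a steady state
$(\hz,\hmu)$. Here $y=\hz(z)$ is the inverse of $z=2y^3\rho\omega/\CLP$, and $\hmu=\hu(y)$.
Both $\hz/x$ and $\hmu/x$ are smooth, even, nonvanishing functions of $x$. Moreover
$\Lambda\hz=v$ and $\hz_z=\CLP/(2y^2\rho)$. We write $z_*=\hz^{-1}(y_*)$, and regard
functions of $y$ also as functions of $z$.

By~\eqref{alg}--\eqref{dot1}, $1-v'=2\omega(1-y^2\rho\omega)/w$, and
$(\omega,y^2\rho\omega,1/y)$ solves an autonomous system in $\log y$ that is smooth near
the limit point of this triple. Therefore
\begin{equation}\label{far}
\hz/z\approx\hz_z\approx1,\qquad |\Lambda^k(\hz/z)|\le C_k,\qquad
|\Lambda^k(v'-1)|\le C_kz^{-2}\qquad(z\ge1,\ k\ge0).
\end{equation}
The perturbation $\Phi=(\theta,\phi)=(\zeta-\hz,\mu-\hmu)$ solves
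\begin{equation}\label{pert}
\D\theta=\theta+\phi,\qquad \D\phi=\A[\zeta]-\A[\hz]+\mathfrak S .
\end{equation}

\subsection{Function spaces and energies}\label{S:spaces}

Regard $x$ as the radial variable of $\R^5$, so that $\Delta=\pa_x^2+\frac4x\pa_x$.
Since $\zeta_{zz}/\zeta_z^2=(\zeta_{xx}-2\zeta_x/x)/\zeta_x^2$,
\begin{equation}\label{five}
\A[xF]=x\left(\frac{\Delta F+2|\nabla F|^2/F}{(F+x\pa_xF)^2}-\frac{\CLP}{F^2}\right).
\end{equation}
With $B_Z\subset\R^5$ the ball of radius $Z^{1/3}$, we set
\[
\|\Phi\|_{k,Z}=\|\theta/x\|_{H^{k+1}(B_Z)}+\|\phi/x\|_{H^k(B_Z)} .
\]

Our $g$ will be constant near $0$. By~\eqref{five}, equation~\eqref{lag} is then a
quasilinear wave equation on $\R^{1+5}$ for $\eta/r^{1/3}$, with no singularity at the
centre. We use its standard local theory \cite{HKM}, \cite[Chapter 6]{Ho} in the following
form. Let $k\ge4$ and $g\in C^{k+1}$, and consider data with $\|\Phi\|_{k,Z}<\infty$,
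$\zeta/x>0$, $\zeta_x>0$ and $Z\zeta_z(Z)>1$. The last condition says that sound cannot
enter through $z=Z$. Then there is a unique local solution on $\{z\le Z\}$. It is
continuous in $s$, and depends continuously on the data, in the norm $\|\cdot\|_{k,Z}$.
It continues as long as this norm is bounded and the three inequalities hold uniformly.
Energy identities at top order are justified by the usual mollification.

We next recall the norms of~\cite{GHJS}. Let $\hp=z^{2/3}\pa_z$,
$\hD=\pa_z(z^{2/3}\,\cdot\,)$, $\cD^{2j}=(\hp\hD)^j$, $\cD^{2j+1}=\hD\cD^{2j}$, and
\[
G=(\hp\zeta)^{-2},\qquad \hG=(\hp\hz)^{-2},\qquad
X_j=\sqrt G\,\cD^{2j+1}\theta,\qquad Y_j=\cD^{2j}\phi .
\]
Fix an integer $\m\ge2$, put $M=\m+1$, and fix $\alpha,c$ with $1<\alpha<2c<\frac43$.
For $1\le j\le M$ fix a positive nonincreasing function $g_j$, smooth in $x^2$ and constant
for large $z$, such that
\begin{equation}\label{gj}
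|\Lambda\log(\hG^{2j}/g_j)|\le jv/12 .
\end{equation}
One can take $g_j$ proportional to $\hG^{2j}$ on a long interval and then level it off,
because $\Lambda\log\hG=-2(v'-\frac13)$ is nonpositive and bounded while $v\to\infty$.
For large $Z_0$ and $\kappa_0$ put
\[
\kappa=\kappa_0(1+Z_0)^{2cM-\alpha},\qquad \chi_0=\kappa(1+z)^{-\alpha},\qquad
\chi_j=g_j\big(\kappa+(1+z)^{2cj-\alpha}\big)\quad(j\ge1).
\]
The energies and the pointwise norm are
\begin{gather*}
\E_N^Z=\sum_{j=0}^N\int_0^Z\chi_j(X_j^2+Y_j^2)\,dz,\\
\Pb^Z=\Big\|\frac\theta\hz\Big\|_\infty+\Big\|\frac{\theta_z}{\hz_z}\Big\|_\infty
+\Big\|\frac{z\theta_{zz}}{\hz_z}\Big\|_\infty
+\Big\|\frac{\pa_s\theta_z}{\hz_z}\Big\|_\infty ,
\end{gather*}
where the suprema are over $(0,Z)$ and $\pa_s\theta_z=\phi_z-z\theta_{zz}$. We abbreviate
$\E=\E_M^\infty$ and $\Pb=\Pb^\infty$.

\begin{lemma}\label{L:norms}
Let $Z$ range over a compact subset of $(0,\infty)$ and let $2\le N\le M$. Then
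\[
\|\Phi\|_{2N,Z}^2\approx\sum_{j\in\{0,N\}}\int_0^Z
\big(|\cD^{2j+1}\theta|^2+|\cD^{2j}\phi|^2\big)dz,\qquad \Pb^Z\le C\|\Phi\|_{4,Z}.
\]
If $\Pb^Z\le\frac12$, then also $\E_N^Z\approx\|\Phi\|_{2N,Z}^2$.
\end{lemma}

\begin{proof}
We have $dz=3x^2dx$ and
\begin{equation}\label{Dfive}
\cD^{2j}(xf)=9^{-j}x\Delta^jf,\qquad
\cD^{2j+1}(xf)=\tfrac13\,9^{-j}(x\pa_x+3)\Delta^jf .
\end{equation}
Also $\int_0^b(xf_x+3f)^2x^2dx=\int_0^bf_x^2x^4dx+3b^3f(b)^2\approx\|f\|_{H^1}^2$.
For radial $f$ we have $\|\Delta^Nf\|_{H^i}+\|f\|_{L^2}\approx\|f\|_{H^{2N+i}}$, by interior
elliptic regularity near the centre and one-dimensional interpolation near the boundary.
This gives both equivalences. The bound on $\Pb^Z$ follows from $H^{k+3}\subset C^k$.
\end{proof}

\subsection{Precise statement of the main theorem}

We assume that $g\in C^{2M+1}$ and that, for some constants $\gamma$ and $r_*\ge2Z_0$,
\begin{equation}\label{g}
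g=\frac{\CLP}{4\pi}\ \text{ on }[0,r_*],\qquad 0<g\le\gamma,\qquad
|(r\pa_r)^k\log g|\le\gamma\quad(1\le k\le2M+1).
\end{equation}
This allows $g$ to decay like $(r/r_*)^{-2}$, so that the total mass is finite.
Write the data as $(\eta,\eta_t)|_{t=-1}=(\hz,\hmu)+\Phi_0$, with
$\|\Phi_0\|_{2M,Z}<\infty$ for every finite $Z$.

\begin{theorem}[Main theorem]\label{T:main}
Let $Z_0$ and $\kappa_0$ be sufficiently large. There are positive constants
$\bar C,C_0,\Lambda_0,\Omega,\eps_*$ with the following property. Let $0<\eps_0\le\eps_*$
and $0<\tilde\eps\le\eps_0/\bar C$. Let $g$ satisfy~\eqref{g}, with $r_*$ sufficiently large
in terms of $\eps_0$ and $\gamma$. Suppose that
\begin{equation}\label{data}
\|\Phi_0\|_{2\m,Z_0}^2<\frac{\tilde\eps}2,\qquad \E[\Phi_0]<\frac{\eps_0}4,\qquad
\Pb[\Phi_0]<\frac{\sqrt{\eps_0}}4 .
\end{equation}
Then there is $T$ with $|T|\le C_0\sqrt{\tilde\eps}$ such that the solution of~\eqref{lag}
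exists on $[-1,T)\times[0,\infty)$, and for all $s\ge s_T$
\begin{equation}\label{concl}
e^{2\Lambda_0s}\|\Phi(s)\|_{2\m,Z_0}^2\le2\bar C\tilde\eps,\qquad
e^{2\Omega s}\E[\Phi(s)]\le\frac{\eps_0}2,\qquad \Pb[\Phi(s)]\le\bar C\sqrt{\eps_0}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.16]{GHJS}, for every $\m\ge2$. Our $\E$ and $\Pb$ are the
quantities $\E_{\le2(\m+1)}$ and $\Pb$ of that paper. Its low norm
$\mathcal H^{2\m}_{Z_0}$ is equivalent to $\|\cdot\|_{2\m,Z_0}$ by Lemma~\ref{L:norms}, and
passing to an equivalent low norm changes only the constants. Its conditions on $c$,
$\alpha$, the weights and $g$ imply ours. As in the proof given there, $\gamma$ is fixed
before $r_*$.
\end{remark}

To read the result in Eulerian variables, let $\widehat R(t,R)=e^{-s}\hz(e^sr)$, where
$R=\eta(t,r)$. This is the position that the shell now at $R$ would have in the LP flow.

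\begin{corollary}\label{C:euler}
For $k=0,1$ the solution in Theorem~\ref{T:main} satisfies
\[
\Big|(R\pa_R)^k\Big(\frac{\widehat R}R-1\Big)\Big|
+\mathbf 1_{r\le r_*}\Big|(R\pa_R)^k\Big(\frac{\varrho(t,R)}
{\varrho_{\mathrm{LP},T}(t,\widehat R)}-1\Big)\Big|
\le C\sqrt{\eps_0}\,(T-t+R)^\Omega .
\]
The quantity
$\mathcal U(t)=\sum_{k\le1}\sup_R|(R\pa_R)^k(u(t,R)-u_{\mathrm{LP},T}(t,\widehat R))|$
satisfies $\mathcal U(t)\le C(\mathcal U(-1)+\sqrt{\eps_0})$.
\end{corollary}

\section{Linearised operator and its Lyapunov functional}\label{S:linear}

Where $\mathfrak S=0$, the linearisation $\pa_s\Phi=\bL\Phi$ of~\eqref{pert} is
\begin{equation}\label{lin}
\D\theta=\theta+\phi,\qquad \D\phi=\pa_z(\hz_z^{-2}\theta_z)+\mathcal V\theta,\qquad
\mathcal V=2\CLP z\hz^{-3}-2\hz^{-2}.
\end{equation}
By~\eqref{five}, $\|\bL\Phi\|_{k,z_*}\le C\|\Phi\|_{k+1,z_*}$. Differentiating the LP
solution in $t$ shows that $\theta=e^s\hu$ solves~\eqref{lin}. In other words,
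\[
\bL\Gamma=\Gamma,\qquad \Gamma=(\hmu,\Lambda\hmu).
\]

\begin{theorem}\label{T:lyap}
There are $\delta>0$ and a nonnegative quadratic form $\Q[\Phi]=\Q(\Phi,\Phi)$ such that
$\Q[\Phi]\le C\|\Phi\|_{2,z_*}^2$ and, whenever $\|\Phi\|_{3,z_*}<\infty$,
\begin{enumerate}
\item[(i)] $\Q(\bL\Phi,\Phi)\le-\delta\Q[\Phi]$;
\item[(ii)] $\Q[\Phi]=0$ if and only if $\Phi$ is a multiple of $\Gamma$ on $[0,z_*]$.
\end{enumerate}
\end{theorem}

In particular, $1$ is the only eigenvalue of $\bL$ on the sound cone with real part greater
than $-\delta$. We shall use the theorem directly rather than this consequence.

\subsection{An inequality for the profile}

On $(0,y_*)$ define
\[
V=\frac{wP}y,\qquad W=\frac{n+1}{2(n-1)}V,\qquad
\beta_V=-\frac{wV'}V,\qquad \beta_W=-\frac{wW'}W,
\]
and put $\beta=\frac12(\beta_V+\beta_W)$ and $h=W^2+w\beta_W'$.

\begin{proposition}\label{P:key}
For all sufficiently small $\delta>0$,
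\begin{equation}\label{key}
|V-h/V|\le2(\beta-1-\delta)\qquad\text{on }(0,y_*).
\end{equation}
\end{proposition}

\begin{proof}
Let $H=y^2(h-V^2)/w$ and $S=2yP(\beta-1)$. Then~\eqref{key} reads
$|H|\le S-2\delta yP$. We show that $H$ and $S$ extend continuously to $[0,y_*]$ and
satisfy $|H|<S$ there.

\emph{Step 1: formulae.}
Put $J=2n/(n^2-1)$ and $q=P/(P+a)=P/(n-1)$. From~\eqref{alg}--\eqref{dot2},
\begin{gather*}
y\beta_V=m+w,\qquad y\beta_W=m+w-waJ,\\
\dot m=(2+a\sigma)m-a(2v^2+\sigma w),\qquad \dot J=aJ(nJ-1).
\end{gather*}
Since $y^2\beta_W'=(y\beta_W)^{\boldsymbol\cdot}-y\beta_W$, the function $H$ is the sum of
\begin{align*}
(m+w)^{\boldsymbol\cdot}-(m+w)&=-wp-2av^2+a\sigma m,\\
waJ-(waJ)^{\boldsymbol\cdot}&=2a(1+a)J-wJ\big(P(K-a)+aP\sigma+na^2J\big),\\
y^2(W^2-V^2)/w&=w(K-a)\,q\big(\tfrac34P+\tfrac12q\big).
\end{align*}
Let $d=\sigma wP=wP-2p\ge0$. Using $1+a=n-1-p$ and $PJ=\frac{2n}{n+1}q$, we obtain
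\begin{align}
H&=2a\Big(\frac{n-1}{n+1}-pJ\Big)+a\sigma m-aJd+wB,\label{H}\\
S&=4(P+a)-wP(2p+2a+aJ)-2nPv,\label{S}
\end{align}
where
\[
B=2a-p-na^2J^2+(K-a)\,q\Big(\frac34P+\frac q2-\frac{2n}{n+1}\Big).
\]

\emph{Step 2: elementary bounds.}
By~\eqref{box},
\begin{gather*}
\tfrac12\le q\le1,\qquad \tfrac43\le\tfrac{2n}{n+1}\le\tfrac32,\qquad PJ\le\tfrac32,\qquad
naJ^2\le\tfrac{32}9\cdot\tfrac25K\le\tfrac32K,\\
0\le\sigma m\le\tfrac29\cdot\tfrac75\cdot2K\le\tfrac23K .
\end{gather*}
Here we used that $nJ^2$ decreases in $n$, and that $0\le2-wP\le2K$. The last bracket in $B$
lies between $-\frac12K$ and $\frac34p$, and $0\le(K-a)q\le K$. Since $2p+K^2=1+p^2$,
\begin{equation}\label{B}
\tfrac12a(1+3p)-\tfrac12(1+p^2)\le B\le2a-\tfrac14p .
\end{equation}

\emph{Step 3: elimination of $v$.}
By~\eqref{B} and $a\le\frac25$ we have $|B-aPJ|\le P$. Inserting $w=(2p+d)/P$
in~\eqref{H} therefore gives
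\[
|H-H_0|\le d,\qquad H_0=2a\Big(\frac{n-1}{n+1}-pJ\Big)+a\sigma m+\frac{2p}PB .
\]
Next, $Pv^2=K-d$. With $v_0=\sqrt{K/P}\le1$ this gives $d=P(v_0^2-v^2)\le2P(v_0-v)$, and so
\[
2Pv\le2\sqrt{1-p^2}-d\le2-p^2-\tfrac14p^4-d .
\]
Insert this, $wP=2p+d$ and $n=2+p+a\ge2$ in~\eqref{S}. The resulting coefficient of $d$ is
$1+K-a(1+J)\ge1$. Hence
\[
S\ge S_0+d,\qquad S_0=2pK+p^3+\tfrac12p^4+a(2-4p+p^2-2pJ).
\]
It remains to prove $|H_0|<S_0$. Recall that $P=1+p$ and $K=1-p$, and that $a$ vanishes
only at $y=0$, where $p=1$.

\emph{Step 4: the upper bound.}
The terms containing $J$ cancel in $S_0-H_0$. By Step 2, and then by $2pK\ge5pa$ and
$\frac12\ge a$,
\begin{align*}
S_0-H_0&\ge2pK+p^3+\frac{p^2}{2P}+a\Big(1-4p+p^2-\frac23K-\frac{4p}P\Big)\\
&\ge p^3+\frac a{3P}\big(1-6p+11p^2+3p^3\big).
\end{align*}
This is positive, because $1-6p+11p^2$ has no real zero.

\emph{Step 5: the lower bound.}
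Again by Step 2,
\begin{align*}
S_0+H_0&\ge2pK+p^3+\frac{p^4}2-\frac{p(1+p^2)}P
+a\Big(\frac83-4p+p^2+\frac{p(3p-5)}P\Big)\\
&=pK\Big(2-p-\frac1P\Big)+\frac{p^4}2+a\Big(\frac83-p+p^2-\frac{8p}P\Big).
\end{align*}
As $8p/P\le2P$, the last bracket is at least $\frac23-3p+p^2$, which is strictly greater
than $-\frac32p$. Using $1/P\le1-\frac p2$ and $a\le\frac25K$, we get
\[
S_0+H_0\ge\frac p{10}\big(K(4-5p)+5p^3\big),
\]
with strict inequality if $a>0$. The bracket is positive: this is clear for $p\le\frac45$,
and otherwise $5p^3>1\ge K(5p-4)$. Thus $S_0+H_0>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lyap}}

Let $\Phi$ be a smooth solution of~\eqref{lin}. We use the coordinates $(s,y)$, in which
$\D=\pa_s+v\pa_y$ and
\[
\D^2\theta-\D\theta=\theta_{yy}+\frac Py\theta_y+\mathcal V\theta .
\]

\emph{Step 1: removing the symmetry mode.}
Write $\theta=e^s\hu\,\tau$. Since $e^s\hu$ is a solution, the potential drops out:
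\[
\D^2\tau+\Big(1+2v\frac{\hu'}{\hu}\Big)\D\tau
=\tau_{yy}+\Big(\frac Py+2\frac{\hu'}{\hu}\Big)\tau_y .
\]
From $\hu=y(\omega-1)$ and $\hu'=-\omega P$, the two brackets equal $v'+2vW/w$ and $2W/w$.
The vector fields
\[
\pa_\pm=(1\mp v)(\D\pm\pa_y)=\pa_s\pm(w\pa_y-v\pa_s)
\]
commute, and $\pa_+\pa_-=w(\D^2+v'\D-\pa_y^2)$. So the equation is
$\pa_+\pa_-\tau=W(\pa_+\tau-\pa_-\tau)$. The function $\psi=y\sqrt\rho\,|\hu|$ satisfies
$w\psi'=W\psi$. Hence $\Psi_\pm=\psi\,\pa_\pm\tau$ solve
\begin{equation}\label{dirac}
\pa_-\Psi_+=-W\Psi_-,\qquad \pa_+\Psi_-=W\Psi_+ .
\end{equation}

\emph{Step 2: one more outgoing derivative.}
Since $(\pa_++\beta_W)W=0$, equations~\eqref{dirac} give
\[
\pa_-(\pa_++\beta_W)\Psi_+=-(\pa_++\beta_W)(W\Psi_-)-w\beta_W'\Psi_+=-h\Psi_+ .
\]
Therefore the functions
\[
U_0=\sqrt{V/W}\,\Psi_+,\qquad
U_1=\frac{(\pa_++\beta_W)\Psi_+}{\sqrt{VW}}=\sqrt{W/V}\;\pa_+\Big(\frac{\Psi_+}W\Big)
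\]
satisfy $\pa_+U_0=-\beta U_0+VU_1$ and $\pa_-U_1=-\beta U_1-(h/V)U_0$. Fix $\delta>0$ such
that~\eqref{key} holds and $1+\delta<2v'(y_*)$. Then
\begin{equation}\label{pointwise-energy}
\pa_+U_0^2+\pa_-U_1^2\le-2(1+\delta)(U_0^2+U_1^2).
\end{equation}

\emph{Step 3: the functional.}
Define
\begin{equation}\label{Q}
\Q[\Phi]=e^{2s}\int_0^{y_*}\big((1-v)U_0^2+(1+v)U_1^2\big)\frac\varpi w\,dy,\qquad
\varpi=\exp\Big(2(1+\delta)\int_0^y\frac vw\Big).
\end{equation}
We check that this is a bounded quadratic form of the state $\Phi(s)$. The functions
$e^s\tau=\theta/\hu$ and $e^s\D\tau=(\phi-v\hu'\theta/\hu)/\hu$ are combinations of
$\theta/x$ and $\phi/x$ with smooth even coefficients. Also $\Psi_+/W$ is
$y^3(\D+\pa_y)\tau$ times a smooth function on $[0,y_*]$. Once $\pa_s\Phi$ is replaced by
$\bL\Phi$, the functions $e^sU_0$ and $e^sU_1$ are thus linear differential expressions in
$\Phi$ with coefficients independent of $s$, and
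\[
e^s(|U_0|+|U_1|)\le Cwy^2\Big(\sum_{i\le2}|\nabla^i(\theta/x)|
+\sum_{i\le1}|\nabla^i(\phi/x)|\Big).
\]
Near $y_*$ we have $\varpi\approx w^{-(1+\delta)/v'(y_*)}$. By the choice of $\delta$, the
function $w\varpi$ is integrable and $w^2\varpi\to0$. The one-dimensional Sobolev inequality
near $y_*$ now gives $\Q[\Phi]\le C\|\Phi\|_{2,z_*}^2$.

The left side of~\eqref{pointwise-energy} is
$\pa_s\big((1-v)U_0^2+(1+v)U_1^2\big)+w\pa_y(U_0^2-U_1^2)$. Multiply by $\varpi/w$ and
integrate. There are no boundary terms, and
\[
\int_0^{y_*}\varpi\,\pa_y(U_0^2-U_1^2)\,dy
=-2(1+\delta)\int_0^{y_*}v(U_0^2-U_1^2)\frac\varpi w\,dy .
\]
Hence $\frac d{ds}(e^{-2s}\Q)\le-2(1+\delta)e^{-2s}\Q$, that is,
$\frac d{ds}\Q\le-2\delta\Q$. Every smooth state is the initial value of a smooth solution.
So (i) holds for smooth states, and in general by density.

\emph{Step 4: the kernel.}
For $\Phi=e^s\Gamma$ we have $\tau=1$, so $\Q[\Gamma]=0$. Conversely, let $\Q[\Phi]=0$.
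Then $\Psi_+$ and $\pa_+\Psi_+$ vanish on the time slice, where $\pa_s$ is again
interpreted through $\bL$. So $\pa_y\Psi_+$ and $\pa_s\Psi_+$ vanish there, and
$\Psi_-=0$ by~\eqref{dirac}. Thus $\tau_y=\D\tau=0$, which means that $\Phi$ is a multiple
of $\Gamma$. \qed

\medskip
We measure the component along $\Gamma$ by
\[
\ell(\Phi)=(\theta/\hmu)\big|_{z=0},\qquad\text{so that}\qquad
\ell(\Gamma)=1,\quad|\ell(\Phi)|\le C\|\Phi\|_{2,z_*}.
\]

\begin{corollary}\label{C:compact}
For every $\epsilon>0$ there is $C_\epsilon$ such that
\[
\|\Phi-\ell(\Phi)\Gamma\|_{3,z_*}^2\le\epsilon\|\Phi\|_{4,z_*}^2+C_\epsilon\Q[\Phi].
\]
\end{corollary}

\begin{proof}
Otherwise there are $\Phi_i$ with $\|\Phi_i\|_{4,z_*}=1$ and $\Q[\Phi_i]\to0$ for which the
left side is at least $\epsilon$. By Rellich's theorem a subsequence converges in
$\|\cdot\|_{3,z_*}$. The limit has $\Q=0$, so it is a multiple of $\Gamma$. The left side
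then vanishes at the limit, a contradiction.
\end{proof}

\section{High-order energy bounds}\label{S:energy}

\begin{proposition}\label{P:energy}
Let $Z_0$ and $\kappa_0$ be sufficiently large. There are $\Omega_0,\eps_1,C>0$ with the
following property. Let $2\le N\le M$, and let $\Phi$ solve~\eqref{pert} on
$\{z\le Z(s)\}$, where $z_*\le Z(s)<\infty$. Suppose that
\begin{equation}\label{apriori}
\Pb^Z+\E_N^Z\le\eps_1,\qquad (1-Z'/Z)\,Z\zeta_z(s,Z)\ge1 .
\end{equation}
Then, with $\underline Z=\min\{Z,Z_0\}$,
\begin{equation}\label{energy}
\frac d{ds}\E_N^Z+2\Omega_0\E_N^Z\le C\|\Phi\|_{0,\underline Z}^2
+C_\gamma(r_*e^s)^{-2}\mathbf 1_{Z>Z_0}.
\end{equation}
The constants do not depend on $Z$ or $r_*$, and only $C_\gamma$ depends on $\gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: the identity.}
For $0\le j\le N$ define $\cR_j$ by
\[
\cD^{2j}\big(\A[\zeta]-\A[\hz]\big)=\hG^{-2j}\hp\big(\hG^{2j}\sqrt G\,X_j\big)+\cR_j .
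\]
Since $\cD^k\D=(\D+\frac k3)\cD^k$ and $\D\log\hp\zeta=\frac23+\mu_z/\zeta_z$,
\begin{align*}
\D X_j&=-\Big(\frac{2j}3+\frac{\mu_z}{\zeta_z}\Big)X_j+\sqrt G\,\hD Y_j,\\
\D Y_j&=-\frac{2j}3Y_j+\hG^{-2j}\hp\big(\hG^{2j}\sqrt G\,X_j\big)+\cR_j+\cD^{2j}\mathfrak S .
\end{align*}
Now $\sqrt G\,X_j\hD Y_j+Y_j\hp(\sqrt G\,X_j)=\pa_z(X_jY_j/\zeta_z)$. Multiply by
$\chi_jX_j$ and $\chi_jY_j$ and integrate by parts. The boundary term is
\[
-\frac{Z\chi_j}2\Big(\big(1-\frac{Z'}Z\big)(X_j^2+Y_j^2)
-\frac{2X_jY_j}{Z\zeta_z}\Big)\Big|_{z=Z},
\]
which is nonpositive by~\eqref{apriori}. Hence
\begin{equation}\label{identity}
\frac12\frac d{ds}\int_0^Z\chi_j(X_j^2+Y_j^2)\,dz
\le\int_0^Z\chi_j\big(\mathcal B_j+Y_j\cR_j+Y_j\cD^{2j}\mathfrak S\big)dz,
\end{equation}
where
\[
\mathcal B_j=\Big(\frac12-\frac{2j}3+\frac{\Lambda\log\chi_j}2\Big)(X_j^2+Y_j^2)
-\frac{\mu_z}{\zeta_z}X_j^2+\frac{\Lambda\log(\hG^{2j}/\chi_j)}{z\zeta_z}X_jY_j .
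\]

\emph{Step 2: damping.}
In Steps 2 and 3 the constants are independent of $Z_0$ and $\kappa_0$. We have
$z\zeta_z=v(1+O(\eps_1))$ and $-\mu_z/\zeta_z=1-v'+O(\eps_1)$, and $1-v'\le\frac23$.
For $z\le Z_0$ and $j\ge1$ we have
$0\le\Lambda\log(\chi_j/g_j)\le C\kappa_0^{-1}z/(1+z)$. By~\eqref{gj} and $g_j'\le0$,
\[
\mathcal B_j\le\Big(\frac76-\frac{2j}3+\frac j{24}+C\kappa_0^{-1}+C\eps_1\Big)(X_j^2+Y_j^2)
\qquad(z\le Z_0,\ j\ge1).
\]
For $j\ge2$ the explicit part of the bracket is at most $-\frac1{12}$. For $j\le1$ we use
only that $\mathcal B_j$ has bounded coefficients. For $z\ge Z_0$ we have
$\Lambda\log\chi_j\le2cj-\alpha+2/Z_0$. By~\eqref{far} and $c<\frac23$,
\[
\mathcal B_j\le\Big(-\frac{\alpha-1}2+CZ_0^{-1}+C\eps_1\Big)(X_j^2+Y_j^2)
\qquad(z\ge Z_0,\ j\ge0).
\]

\emph{Step 3: exterior errors.}
Suppose $Z>Z_0$ and put $\xi=\theta/z$. For $z\ge1$, \eqref{far} gives
$|\xi|+|\Lambda\xi|+|\Lambda^2\xi|\le C\eps_1$ and
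\begin{equation}\label{Afar}
\A[\zeta]-\A[\hz]=z^{-1}\big(\zeta_z^{-2}\Lambda^2\xi+\mathcal G(\log z,\xi,\Lambda\xi)\big),
\end{equation}
where $\mathcal G$ has bounded derivatives of all orders and $\mathcal G(\cdot,0,0)=0$.
Each operator $z^{k/3}\cD^k$ is a monic polynomial of degree $k$ in $\Lambda$. In
particular, the terms with $\Lambda^{2j+2}\xi$ cancel in $\cR_j$.

Let $I=[b/2,b]\subset[1,Z]$, and take Sobolev norms on $I$ in the variable $\log z$.
One-dimensional interpolation gives
\begin{equation}\label{dyadic}
\begin{aligned}
\|\xi\|_{H^{2j+1}(I)}&\le C\|z^{2j/3}X_j\|_{L^2(I)}+C\|\xi\|_{L^2(I)},\\
\|\phi\|_{H^{2j}(I)}&\le C\|z^{2j/3}Y_j\|_{L^2(I)}+C\|Y_0\|_{L^2(I)} .
\end{aligned}
\end{equation}
Moser's composition and commutator inequalities, together with~\eqref{g}, give
\begin{equation}\label{moser}
\begin{aligned}
\|z^{1+2j/3}\cR_j\|_{L^2(I)}&\le C\|\xi\|_{H^{2j+1}(I)},\\
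\|z^{1+2j/3}\cD^{2j}\mathfrak S\|_{L^2(I)}&\le C_\gamma\big(1+\|\xi\|_{H^{2j+1}(I)}\big).
\end{aligned}
\end{equation}
From $z^{2/3}\theta=\int_0^zX_0\,\hp\zeta$ we get $|\xi|\le Cz^{-1}\int_0^z|X_0|$ for
$z\ge1$. As $\chi_0$ decreases, Hardy's inequality yields
\begin{equation}\label{hardy}
\int_1^Z\chi_0\xi^2\,dz\le C\int_0^Z\chi_0X_0^2\,dz .
\end{equation}
Each $\chi_j$ varies by a bounded factor on $I$, and $\chi_jz^{-4j/3}\le C\chi_0$ for
$z\ge1$. Also $\mathfrak S$ is supported in $\{z\ge r_*e^s\}$, and $\int\chi_0\le C\kappa$.
Summing over the intervals $[2^{-i-1}Z,2^{-i}Z]$ that meet $[Z_0,Z]$, we obtain
\[
\int_{Z_0}^Z\chi_j\cR_j^2\,dz\le CZ_0^{-2}\E_N^Z,\qquad
\int_0^Z\chi_j|\cD^{2j}\mathfrak S|^2dz\le C_\gamma(r_*e^s)^{-2}(\kappa+\E_N^Z).
\]
We now fix $Z_0$ and $\kappa_0$ so large that the terms $CZ_0^{-1}$ and $C\kappa_0^{-1}$ are
small compared with $\min\{\frac1{12},\frac{\alpha-1}2\}$. From here on, constants may
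depend on $Z_0$ and $\kappa_0$.

\emph{Step 4: interior errors.}
Put $f=\theta/x$. By~\eqref{five},
\[
9x^{-1}\big(\A[\zeta]-\A[\hz]\big)=G\Delta f+\mathcal F(\cdot,f,\nabla f),
\]
where $\mathcal F$ is smooth and $\mathcal F(\cdot,0,0)=0$. By~\eqref{Dfive},
\[
9^{j+1}x^{-1}\cR_j=[\Delta^j,G]\Delta f+\Delta^j\mathcal F
-\frac{\pa_x(\hG^{2j}G)}{x\,\hG^{2j}}\,(x\pa_x+3)\Delta^jf .
\]
The last coefficient is $(2j+1)\hG_x/x+O(\|f\|_{C^2})$. In five dimensions $H^{2N}$ is an
algebra contained in $C^1$, and
$\|[\Delta^j,f_1]f_2\|_{L^2}\le C\|f_1\|_{H^{2N}}\|f_2\|_{H^{2N-1}}$. So the right side
differs from its linear part by $O(\|f\|_{H^{2N+1}}^2)$ in $L^2(B_{\underline Z})$.

By~\eqref{lin}, the linear part of $G\Delta f+\mathcal F$ is
$\operatorname{div}(\hG\nabla f)$ plus a multiple of $f$, whose coefficient is smooth
because $\mathcal F$ is. Moreover
\[
\Delta^j\operatorname{div}(\hG\nabla f)=\hG\Delta^{j+1}f
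+(2j+1)\nabla\hG\cdot\nabla\Delta^jf+(\text{terms of order}\le2j).
\]
So the linear part of $x^{-1}\cR_j$ has smooth coefficients and order at most $2j$.
Therefore
\[
\|\cR_j\|_{L^2(0,\underline Z)}\le C\|\Phi\|_{2N-1,\underline Z}+C\E_N^Z .
\]

Sum~\eqref{identity} over $j$ and use Steps 2--4 and Young's inequality. For some
$\Omega_0>0$ and all small $\eps_1$,
\[
\frac d{ds}\E_N^Z+3\Omega_0\E_N^Z\le C\|\Phi\|_{2N-1,\underline Z}^2
+C_\gamma(r_*e^s)^{-2}\mathbf 1_{Z>Z_0}.
\]
The interior terms with $j\le1$ are included in the first term on the right. Interpolating
that term between $\|\Phi\|_{2N,\underline Z}$ and $\|\Phi\|_{0,\underline Z}$
gives~\eqref{energy}.
\end{proof}

\section{Pointwise control of the flow map}\label{S:pointwise}

\begin{proposition}\label{P:point}
Let $Z>Z_0$, and let $\Phi$ solve~\eqref{pert} on $[s_T,s_1]\times[0,Z]$. Suppose that
$\Pb^Z\le\frac12$, $\E_M^Z\le\eps_0e^{-2\Omega s}$ for some $\Omega>0$, and
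$\Pb^Z(s_T)\le C\sqrt{\eps_0}$. Then $\Pb^Z\le C'\sqrt{\eps_0}$ and
\begin{equation}\label{sharp}
\Big|\frac\theta\hz\Big|+\Big|\frac{\theta_z}{\hz_z}\Big|
+\Big|\frac{z\theta_{zz}}{\hz_z}\Big|\le C'\sqrt{\eps_0}\,\min\{1,e^{-s}+r\}^\Omega,
\end{equation}
with $C'$ independent of $Z$ and $s_1$.
\end{proposition}

\begin{proof}
Lemma~\ref{L:norms} gives $\Pb^{Z_0}\le C\sqrt{\eps_0}e^{-\Omega s}$, which settles
$z\le Z_0$. For $z\ge Z_0$ use~\eqref{dyadic} with $j=2$ and $I=[z/2,z]$, together
with~\eqref{hardy} and Sobolev's inequality. Since $\chi_2\gtrsim z^{4c-\alpha}\ge z$ and
$\chi_0\gtrsim z^{-4/3}$, we get
\begin{equation}\label{sob}
\sum_{k\le3}\big(|\Lambda^k\xi|+|\Lambda^k\phi|\big)\le Cz^{1/3}\sqrt{\eps_0}\,e^{-\Omega s}.
\end{equation}
Thus $\D(\theta/z,\theta_z,z\theta_{zz})=(\phi/z,\phi_z,z\phi_{zz})
=O(\sqrt{\eps_0}e^{-\Omega s})$. Integrating along $z=re^s$ from the time
$\max\{s_T,\log(Z_0/r)\}$ gives~\eqref{sharp}. The last term of $\Pb^Z$ is controlled by
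$\phi_z$ and $z\theta_{zz}$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\subsection{Dependence of the data on $T$}

For a pair $\Xi=(\zeta,\mu)$ write
$\Xi_\lambda=(\lambda^{-1}\zeta(\lambda\,\cdot),\mu(\lambda\,\cdot))$, and let
$\widehat\Xi=(\hz,\hmu)$. In the variables attached to $T$, the initial perturbation is
\[
\Phi^T=(\Phi_0)_{1+T}+\widehat\Xi_{1+T}-\widehat\Xi
=(\Phi_0)_{1+T}+\int_1^{1+T}\Gamma_\lambda\,\frac{d\lambda}\lambda .
\]
Under~\eqref{data} we claim that
\begin{gather}
\|\Phi^T-T\Gamma\|_{2\m,Z_0}\le\sqrt{\tilde\eps}+C|T|(\sqrt{\eps_0}+|T|),\label{T1}\\
\E[\Phi^T]^{1/2}\le\tfrac12\sqrt{\eps_0}+C|T|,\qquad
\Pb[\Phi^T]\le C(\sqrt{\eps_0}+|T|).\label{T2}
\end{gather}
The first bound holds because $\Gamma$ is smooth and
$\|(\Phi_0)_{1+T}-\Phi_0\|_{2\m,Z_0}\le C|T|\,\|\Phi_0\|_{2\m+1,2Z_0}$. For~\eqref{T2},
observe that $\cD^k$ and $\hp$ are homogeneous under dilations, and that the dilation
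changes $\chi_j$, $\hz$ and $\hz_z$ by factors $1+O(T)$. This handles $(\Phi_0)_{1+T}$.
By~\eqref{far}, the integral contributes $O(T)$ to $\Pb$, and $O(T(1+z)^{-2j/3})$ to $X_j$
and $Y_j$. Since $\chi_j(1+z)^{-4j/3}$ is integrable, \eqref{T2} follows.

\subsection{Selection of the collapse time}

\begin{proposition}\label{P:shoot}
There are $z_1\in(z_*,Z_0)$, $C_0>0$ and $0<\Lambda_0\le\frac14\min\{\Omega_0,1\}$ with the
following property. If~\eqref{data} holds with $\tilde\eps\le\eps_0$ sufficiently small,
then for some $|T|\le C_0\sqrt{\tilde\eps}$ the solution exists on
$[s_T,\infty)\times[0,z_1]$ and satisfies
$\|\Phi(s)\|_{2\m,z_1}^2\le C\tilde\eps e^{-2\Lambda_0s}$.
\end{proposition}

\begin{proof}
\emph{Step 1: three differential inequalities.}
Write $E=\E_\m^{z_1}$, $\Q=\Q[\Phi(s)]$ and $\ell=\ell(\Phi(s))$, and suppose that
$\|\Phi\|_{2\m,z_1}$ is small. Then~\eqref{apriori} holds with $Z=z_1$, because $v>1$ at
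$z_1$. By Sobolev's inequality,
\[
\|\Phi\|_{0,z_1}^2\le C\|\Phi\|_{0,z_*}^2+C(z_1-z_*)E,
\]
with $C$ independent of $z_1$. Fix $z_1$ close enough to $z_*$. Then
Proposition~\ref{P:energy} and Corollary~\ref{C:compact} give
\begin{equation}\label{I1}
E'+\Omega_0E\le C_1(\Q+\ell^2).
\end{equation}
Next, $\pa_s\Phi=\bL\Phi+(0,\mathcal N)$. By~\eqref{five}, and because $H^3$ is an algebra,
$\|(0,\mathcal N)\|_{2,z_*}\le CE$. So Theorem~\ref{T:lyap} gives
\begin{equation}\label{I2}
\Q'+2\delta\Q\le CE^{3/2}.
\end{equation}
Finally, $\ell$ sees only the first component and $\bL\Gamma=\Gamma$. Hence $\ell'-\ell$ is
the value of the functional $\ell(\cdot)$ at $(\bL-1)(\Phi-\ell\Gamma)$. By
Corollary~\ref{C:compact}, for any $\epsilon>0$,
\begin{equation}\label{I3}
(\ell^2)'\ge\ell^2-(\ell'-\ell)^2\ge\ell^2-\epsilon E-C_\epsilon\Q .
\end{equation}

\emph{Step 2: a cone in phase space.}
Let $\Lambda_0=\frac14\min\{\Omega_0,\delta,1\}$, and let
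$C_2=\lim_{T\to0}T^{-2}\E_\m^{z_1}[T\Gamma]$. Fix $0<\iota<\min\{\Lambda_0/C_1,1/C_2\}$ and
take $\epsilon=\iota/2$. Put $\cY=E+A\Q$ with $A=\max\{C_1/\delta,C_\epsilon/\epsilon\}$.
While $\cY$ is small, \eqref{I1}--\eqref{I3} give
\[
\cY'\le-3\Lambda_0\cY+C_1\ell^2,\qquad(\ell^2)'\ge\ell^2-\tfrac\iota2\cY .
\]
Let $\mathcal C=\{\ell^2\le\iota\cY\}$. Then
\begin{equation}\label{cone}
\cY'\le-2\Lambda_0\cY\ \text{ in }\mathcal C,\qquad
(\ell^2-\iota\cY)'\ge\tfrac\iota2\cY\ \text{ where }\ell^2=\iota\cY .
\end{equation}

\emph{Step 3: shooting.}
Let $T_0=C_0\sqrt{\tilde\eps}$. For $T=\pm T_0$, \eqref{T1} shows that $\Phi^T/T$ is as close
to $\Gamma$ as we wish, provided $C_0$ is large and then $\eps_0$ is small. Since
$\ell(\Gamma)=1$, $\Q[\Gamma]=0$ and $\iota C_2<1$, the states $\Phi^{\pm T_0}$ then lie
outside $\mathcal C$ and have $\pm\ell>0$.

For $|T|\le T_0$ we have $\cY(s_T)\le C\tilde\eps$ by~\eqref{T1}. By~\eqref{cone}, the
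solution stays small and continues for as long as it remains in $\mathcal C$. If $\cY$ ever
vanishes, then $\Phi$ vanishes from then on and never leaves $\mathcal C$. Otherwise any
contact with the boundary of $\mathcal C$ is a transversal exit, and $\ell\ne0$ there.

Let $\mathcal T_\pm$ be the set of $T\in[-T_0,T_0]$ for which the solution leaves
$\mathcal C$, possibly at the initial time, and has $\pm\ell>0$ when it first does so. These
sets are disjoint and nonempty. They are relatively open, by transversality and continuous
dependence. As an interval is connected, some $T$ belongs to neither. Its solution stays in
$\mathcal C$ for all time, and~\eqref{cone} gives the decay.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $T$ from Proposition~\ref{P:shoot} and let $\Omega=\Lambda_0/2$. Choose
$\vartheta\in(0,\frac12)$ with $(1-\vartheta)^2v>1$ at $z_1$, and decrease $\eps_1$ so that
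$\eps_1\le\vartheta$. Since $v$ increases, the second condition in~\eqref{apriori} follows
from the first whenever $Z\ge z_1$ and $0\le Z'/Z\le\vartheta$.

Fix a finite $Z>Z_0$. Let $[s_T,s_*)$ be the maximal interval on which the solution exists
on $[0,Z]$ with $\Pb^Z+\E_M^Z<\eps_1$. It is nonempty by~\eqref{T2}. On $[0,z_1]$ the
solution agrees with that of Proposition~\ref{P:shoot}, by uniqueness.

\emph{The low norm.}
Given $s_1<s_*$, apply Proposition~\ref{P:energy} with $N=\m$ on the expanding region
$z\le\widetilde Z(s)=Z_0e^{\vartheta(s-s_1)}$. It gives
$\frac d{ds}\E_\m^{\widetilde Z}\le C\E_\m^{\widetilde Z}$ on $[s_0,s_1]$, where
$s_0=\max\{s_T,s_1-\vartheta^{-1}\log(Z_0/z_1)\}$. This interval has bounded length. At $s_0$
either $\widetilde Z=z_1$ and Proposition~\ref{P:shoot} applies, or $s_0=s_T$ and~\eqref{T1}
applies. Gr\"onwall's inequality gives
\begin{equation}\label{low}
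\|\Phi(s_1)\|_{2\m,Z_0}^2\le C\tilde\eps e^{-2\Lambda_0s_1}.
\end{equation}

\emph{The high norm.}
Apply Proposition~\ref{P:energy} with $N=M$ on $[0,Z]$, and insert~\eqref{low}
and~\eqref{T2}:
\[
e^{2\Omega s}\E_M^Z(s)\le(1+T)^{-2\Omega}\big(\tfrac12\sqrt{\eps_0}+C|T|\big)^2
+C\tilde\eps+C_\gamma r_*^{-2}.
\]
This is at most $\eps_0/2$ if $\tilde\eps\le\eps_0/\bar C$ with $\bar C$ large, and $r_*$ is
large in terms of $\eps_0$ and $\gamma$.

\emph{The pointwise norm.}
Proposition~\ref{P:point} now gives $\Pb^Z\le C\sqrt{\eps_0}$.

For small $\eps_*$ these bounds imply $\Pb^Z+\E_M^Z\le\eps_1/2$. Hence $s_*=\infty$ by the
continuation criterion in Section~\ref{S:spaces}. No constant depends on $Z$, and the
solutions for different $Z$ agree by uniqueness. Letting $Z\to\infty$
proves~\eqref{concl}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:euler}]
We have $\widehat R/R=\hz/\zeta$, and for $r\le r_*$ the ratio of the densities is
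$\hz^2\hz_z/(\zeta^2\zeta_z)$. Also $R\pa_R=\frac\zeta{z\zeta_z}\Lambda$ with
$\frac\zeta{z\zeta_z}\approx1$, and $r\le CR$. So the first claim follows from~\eqref{sharp}.

The velocity difference equals $\phi$. On $[0,Z_0]$, both $\phi$ and $\Lambda\phi$ are
$O(\sqrt{\eps_0})$ by Sobolev's inequality. For $z\ge Z_0$ and $k\le1$, \eqref{Afar},
\eqref{sob} and~\eqref{g} give
$|\D\Lambda^k\phi|\le C\sqrt{\eps_0}e^{-\Omega s}+C_\gamma r_*^{-1}e^{-s}$. Integrating along
$z=re^s$ proves the second claim.
\end{proof}

\end{document}
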